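\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,times,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{causality}{Causality}
\newtheorem*{potential}{Potential}
\newtheorem*{congestion}{Congestion}

\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ns}{\mathrm{ns}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\Pot}{\mathrm{Pot}}
\newcommand{\Mix}{\mathrm{Pot}^{\mathrm{mix}}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{The Exact Threshold for Stochastic Control under Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A controller repairs the flaws of a system one at a time, but each of its steps is replaced, with probability $p$, by adversarial noise. Achlioptas, Iliopoulos and Vlassis gave a sufficient condition, in terms of the entropy, congestion and causality of the flaws, for reaching a flawless state in time linear in the number of flaws and logarithmic in the number of states. We determine exactly which values of these parameters guarantee this. The criterion is that a certain convex program has positive value. Without noise, and for symmetric causality, it is Shearer's condition for the Lov\'asz Local Lemma (LLL). We also give an easily checked local condition, whose general form strictly extends the point-to-set condition of Achlioptas, Iliopoulos and Sinclair. When a flaw can cause $d$ flaws through the controller and $\Delta$ flaws through the noise, the net entropy required per step drops from more than $\log_2 d+\frac52p\Delta$ to $\log_2\big(\bar d^{\,\bar d}/(\bar d-1)^{\bar d-1}\big)$, where $\bar d=(1-p)d+p\Delta$. This value is optimal.
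\end{abstract}

\section{Introduction}

Imagine an agent in charge of a system with a huge set of states $\Omega$. There are $m$ things that can be wrong with a state, called \emph{flaws}. For instance, the states may be the truth assignments of a CNF formula, with one flaw for the violation of each clause. The agent, or \emph{controller}, looks for the most urgent flaw present and takes a random action against it, which may well create other flaws. Beginning with Moser~\cite{moser} and Moser and Tardos~\cite{MT}, algorithmic versions of the Lov\'asz Local Lemma (LLL) have shown that such a controller quickly reaches a flawless state, provided that its actions are random enough and each of them can create only a few different flaws.

Achlioptas, Iliopoulos and Vlassis~\cite{AIV} asked what survives when sensors and actuators are unreliable. In their model each step is, with probability $p$, taken by an arbitrary Markov chain instead of by the controller. They proved that a flawless state is still reached in $O(\log|\Omega|+m)$ steps if the flaws have enough entropy to spare. To see how much, suppose that a step addressing a given flaw can create $d$ different flaws when the controller takes it, and $\Delta$ different flaws when the noise does. Let $A$ be the net number of random bits that a step puts into the system. Their condition requires at least
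\[
A>\log_2 d+\tfrac52\,p\Delta \enspace.
\]
So the neighbors of a flaw are charged logarithmically if they are due to the controller, and linearly if they are due to the noise.

We show that the two kinds of neighbors should be charged alike. With $\bar d=(1-p)d+p\Delta$, the true threshold is
\[
A^*=\log_2\frac{\bar d^{\,\bar d}}{(\bar d-1)^{\bar d-1}}<\log_2(\e\bar d)\enspace.
\]
Above it every system converges quickly, and below it some systems need $|\Omega|^{\Omega(1)}$ steps. Thus the tolerable value of $p\Delta$ is exponential in $A$, rather than linear.

Our main result does the same for arbitrary causality digraphs and flaw-dependent parameters. To the parameters of~\cite{AIV} we attach one number, the \emph{margin}, and we prove that they guarantee convergence in $O(\log|\Omega|+m)$ steps if and only if the margin is positive. This is the analogue for noisy control of Shearer's theorem~\cite{shearer} on the LLL, and Shearer's condition appears as a special case.

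The idea is that a finite system can stay flawed for a long time only if it gets rid of the entropy that it is fed. Apart from congestion, it can do so only by forgetting which flaw was just addressed and who addressed it. The margin compares the rate of feeding with the largest possible rate of forgetting. When it is positive, entropy accumulates until the system runs out of room. When it is not, we build a system that forgets at the optimal rate.

\section{Formal Setting and Statement of Results}\label{sec:results}

Logarithms are binary, $H$ is Shannon entropy, and $h$ is the binary entropy function. Let $\Omega$ be finite and let the flaws $f_1,\dots,f_m\subseteq\Omega$ be numbered in order of decreasing priority. We identify a flaw with its index. Let $U(\sigma)=\{i:\sigma\in f_i\}$. If $U(\sigma)\neq\emptyset$, then $\sigma$ is \emph{flawed} and $\pi(\sigma)=\min U(\sigma)$ is the flaw \emph{addressed} at $\sigma$.

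Each step begins with an independent coin flip that selects a \emph{mode} $a$. The mode is principal with probability $p_\pr=1-p$ and noise with probability $p_\ns=p$. (A mode of probability zero is ignored throughout.) The system then moves from $\sigma$ to $\tau$ with probability $\rho_a(\sigma,\tau)$. The states thus follow the chain $\rho=(1-p)\rho_\pr+p\rho_\ns$ of~\cite{AIV}. We write $D_a$ for the digraph of transitions with $\rho_a>0$, and $T$ for the number of steps until the first flawless state.

A \emph{profile} consists of $m$, $p$ and, for each flaw $i$ and mode $a$, a set $\Gamma_a(i)\subseteq[m]$ containing $i$, a real $\Pot_i\ge0$, and an integer $c_a(i)\ge1$. A system \emph{obeys} the profile if it meets the following three requirements.

\begin{causality}
If $\sigma\to\tau$ is an arc of $D_a$ and $\pi(\sigma)=i$, then $U(\tau)\subseteq U(\sigma)\cup\Gamma_a(i)$.
\end{causality}
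\begin{potential}
If $\pi(\sigma)=i$, then $\Pot(\sigma):=\sum_ap_aH[\rho_a(\sigma,\cdot)]\ge\Pot_i$.
\end{potential}
\begin{congestion}
For every $\tau\in\Omega$, at most $c_a(i)$ arcs $\sigma\to\tau$ of $D_a$ have $\pi(\sigma)=i$.
\end{congestion}

The \emph{amenability} of flaw $i$, in which we include the contribution of the noise, is
\[
A_i=\Pot_i-\sum_ap_a\log c_a(i)\enspace.
\]

\subsection{The exact threshold}

\begin{definition}
A \emph{move} is a triple $(U,a,V)$, where $a$ is a mode and $U,V\subseteq[m]$ are nonempty sets with $V\subseteq U\cup\Gamma_a(\min U)$. A \emph{circulation} is a random move in which $U$ and $V$ have the same law, while $a$ has law $(p_\pr,p_\ns)$ and is independent of $U$. Writing $w=\min U$, the \emph{margin} of the profile is
\begin{equation}\label{eq:margin}
\Lambda=\min_{\text{circulations}}\Big\{\ex A_w+h(p)-H[w,a\mid V]\Big\}\enspace.
\end{equation}
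\end{definition}

The laws of circulations form a nonempty polytope and conditional entropy is concave, so \eqref{eq:margin} is a convex program. It makes no reference to $\Omega$.

\begin{theorem}\label{thm:main}
Fix any profile and let $\Lambda$ be its margin.
\begin{itemize}
\item[(a)] If $\Lambda>0$, then every system obeying the profile has, from every initial state,
\[
\ex T\le\frac2\Lambda\Big(\log|\Omega|+m\log\big(1+3/\Lambda\big)\Big)\enspace.
\]
\item[(b)] If $\Lambda=0$, then for some $\epsilon>0$ there are arbitrarily large systems obeying the profile in which, from some initial state, $\Pr[T>\epsilon\log^2|\Omega|]\ge1/2$.
\item[(c)] If $\Lambda<0$, then the same holds with $|\Omega|^\epsilon$ in place of $\epsilon\log^2|\Omega|$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:tail}
If $\ex T\le\bar T$ from every initial state, then Markov's inequality, applied to consecutive blocks of $\lfloor\e\bar T\rfloor$ steps, gives $\Pr[T>s\e\bar T]\le\e^{-s}$ for all integers $s\ge1$. So all our upper bounds come with tails of the kind proved in~\cite{AIV}. Their proofs also apply unchanged when an adversary chooses $\rho_a(\sigma,\cdot)$ as a function of the history, subject to fixed digraphs $D_a$ and to the bound on the potential.
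\end{remark}

\begin{remark}\label{rem:param}
In~\cite{AIV} the potential is $\Mix_i=\min_{\pi(\sigma)=i}H[\rho(\sigma,\cdot)]$. We always have $H[\rho(\sigma,\cdot)]\le\Pot(\sigma)+h(p)$, with equality at the flawed states of the systems in (b) and (c). Hence all three parts remain true if the potential requirement is replaced by $\Mix_i\ge\Pot_i+h(p)$. Our congestion counts arcs labeled $i$, as in the verbal definition of~\cite{AIV}. The formula displayed there counts arcs out of all $\sigma\in f_i$, which gives a number at least as large. Our upper bounds hold for either count, and the lower bounds refer to the first.
\end{remark}

The noiseless case identifies the margin as a familiar quantity. For a vector $x$ we write $x^S=\prod_{j\in S}x_j$.

\begin{proposition}\label{prop:shearer}
Let $p=0$, let the sets $\Gamma_\pr(i)$ be the closed neighborhoods of an undirected graph, and let $\chi_i=2^{-A_i}$. Then $2^\Lambda$ is the smallest positive root of $q(z)=\sum_{S\text{ independent}}(-z)^{|S|}\chi^S$.
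\end{proposition}

In that case $\Lambda>0$ if and only if $q>0$ on $[0,1]$, which is one of the equivalent forms of Shearer's condition~\cite{shearer,SS}.

\subsection{A local condition}

Like Shearer's condition, \eqref{eq:margin} has size exponential in $m$. For applications we offer the general LLL condition with each neighborhood discounted by the frequency of its mode.

\begin{theorem}\label{thm:local}
Suppose that there are $\psi_1,\dots,\psi_m>0$ and $\delta>0$ such that for every flaw $i$,
\begin{equation}\label{eq:local}
A_i+\log\psi_i-(1-p)\sum_{j\in\Gamma_\pr(i)}\log(1+\psi_j)-p\sum_{j\in\Gamma_\ns(i)}\log(1+\psi_j)\ge\delta\enspace.
\end{equation}
Then $\ex T\le\delta^{-1}\big(\log|\Omega|+\sum_j\log(1+\psi_j)\big)$ from every initial state. In particular, $\ex T\le(\log|\Omega|+m)/\delta$ if for every $i$,
\begin{equation}\label{eq:simple}
(1-p)\sum_{j\in\Gamma_\pr(i)}2^{-A_j}+p\sum_{j\in\Gamma_\ns(i)}2^{-A_j}\le\frac{2^{-\delta}}{\e}\enspace.
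\end{equation}
\end{theorem}

To compare with~\cite{AIV}, take the tightest profile that the system obeys, and put $b_j=\log c_\pr(j)$, $b_\ns=\max_j\log c_\ns(j)$ and $\Delta_j=|\Gamma_\ns(j)|$. The hypothesis of \cite[Theorem 1]{AIV} is that for every $i$,
\begin{equation}\label{eq:AIV}
\sum_{j\in\Gamma_\pr(i)}2^{-\Mix_j+b_j+q_j}<2^{-2-h(p)},\quad\text{where }q_j=p\Big(\Delta_j\big(b_\ns+\tfrac52+h(p)\big)-2-h(p)\Big)\enspace.
\end{equation}

\begin{corollary}\label{cor:AIV}
Condition \eqref{eq:AIV} implies \eqref{eq:local} with $\delta=1/2$ and all $\psi_j<1$. Hence it implies $\ex T\le2(\log|\Omega|+m)$.
\end{corollary}

In~\cite{AIV} the leading constant depends, among other things, on the slack in \eqref{eq:AIV} and on an assumed bound keeping all transition probabilities away from $0$ and $1$. We need neither.

When only the sizes of the neighborhoods are known, Theorem~\ref{thm:local} is optimal at every noise level.

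\begin{theorem}\label{thm:degree}
Let $d,\Delta$ be positive integers with $\bar d=(1-p)d+p\Delta>1$, and let $A^*=\bar d\,h(1/\bar d)=\log\big(\bar d^{\,\bar d}/(\bar d-1)^{\bar d-1}\big)$. Consider profiles with $|\Gamma_\pr(i)|\le d$, $|\Gamma_\ns(i)|\le\Delta$ and $A_i\ge A$ for all $i$.
\begin{itemize}
\item[(a)] If $A>A^*$, every system obeying such a profile has $\ex T\le\big(\log|\Omega|+m\log\frac{\bar d}{\bar d-1}\big)/(A-A^*)$.
\item[(b)] If $A<A^*$, some such profile has negative margin.
\end{itemize}
\end{theorem}

For example, let the controller resample the first violated clause of a $k$-CNF formula in which every clause shares variables with at most $d$ clauses, itself included. Give each clause a list of at most $c$ sets of variables, which together meet at most $\Delta-1$ other clauses. In a noise step an adaptive adversary flips a set of its choice from the list of the addressed clause. Here $A=(1-p)k-p\log c$. If $p=1/k$ and $c\le2^k$, convergence is fast whenever $d+\Delta/k\le2^k/(4\e)$. So $\Delta$ can be of order $k2^k$, whereas \eqref{eq:AIV} forces $\Delta_j=O(k^2)$.

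\subsection{Weights and point-to-set congestion}

By Theorem~\ref{thm:main}, further progress requires information that is not in the profile. Our method can use the two kinds of such information found in~\cite{AIK,AIS}: a measure on the states, and the joint behavior of sets of flaws.

A \emph{weighting} is a probability measure $\mu>0$ on $\Omega$ together with weights $K_a(\sigma,\tau)>0$ on the arcs of each $D_a$. We put $K_a=0$ off $D_a$. Given a weighting, we redefine
\begin{equation}\label{eq:wpot}
\Pot(\sigma)=\sum_ap_a\sum_\tau\rho_a(\sigma,\tau)\log\frac{\mu(\tau)K_a(\sigma,\tau)}{\mu(\sigma)\rho_a(\sigma,\tau)}\enspace.
\end{equation}
The \emph{plain} weighting, with $\mu$ uniform and all weights $1$, gives the earlier definition.

An arc $\sigma\to\tau$ out of a flawed state \emph{introduces} the set $I(\sigma,\tau)=U(\tau)\setminus(U(\sigma)\setminus\{\pi(\sigma)\})$. Following~\cite{AIS}, call a flaw $j$ \emph{primary} if every arc $\sigma\to\tau$ with $j\in U(\sigma)\setminus\{\pi(\sigma)\}$ has $j\in U(\tau)$. Fix any set $P$ of primary flaws, possibly empty, and say that $X$ \emph{covers} $S$ if $X\cap P\subseteq S\subseteq X$. Let
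\[
c_a^S(i)=\max_\tau\sum_{\substack{\sigma:\ \pi(\sigma)=i\\ I(\sigma,\tau)\text{ covers }S}}K_a(\sigma,\tau)\enspace.
\]

\begin{theorem}\label{thm:pts}
Fix a weighting. Suppose that there are $\psi_1,\dots,\psi_m>0$ and $\delta>0$ such that for every flawed state $\sigma$, with $i=\pi(\sigma)$,
\begin{equation}\label{eq:pts}
\Pot(\sigma)+\log\psi_i-\sum_ap_a\log\sum_{S\subseteq[m]}c_a^S(i)\,\psi^S\ge\delta\enspace.
\end{equation}
Then $\ex T\le\delta^{-1}\big(\log\frac1{\mu(\sigma_1)}+\sum_j\log(1+\psi_j)\big)$ from every initial state $\sigma_1$.
\end{theorem}

\section{Related Work}

\subsection{Control in the presence of an adversary}

The model comes from~\cite{AIV}, where it is presented as a tractable case of reachability in partially observable Markov decision processes. Optimal control of such processes is intractable in general~\cite{PT}. As in~\cite{AIV}, we analyze a given controller with fixed priorities and do not try to find the best one.

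Two recent papers perturb local search in other ways. Haeupler, Mitrovi\'c, Ramachandran, Sheu and Tarjan~\cite{dynamic} let an adversary insert and delete flaws, and bound the total work in terms of the number of updates and the length of their description. Xu~\cite{Xu} lets an adversary correlate the random tape, and finds sharp thresholds on the quality of the source for a satisfiability walk. In our setting the flaws are fixed and the adversary moves the state.

\subsection{LLL algorithmization}

Shearer~\cite{shearer} found the exact condition for the existential LLL on a given undirected graph. It was made algorithmic by Kolipaka and Szegedy~\cite{KS} for product spaces, and by Harvey and Vondr\'ak~\cite{HV} for resampling oracles. Directed causality was introduced by Achlioptas and Iliopoulos~\cite{AI}. None of these works involves noise. The necessity in Theorem~\ref{thm:main} is of the same kind as Shearer's: it concerns the worst system with the given parameters. Systems with more structure can do better, as the Moser--Tardos algorithm does~\cite{HLS}.

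The closest work since~\cite{AIV} is that of Achlioptas, Iliopoulos and Sinclair~\cite{AIS}, which also allows dense but weak interactions. They define the charge $\gamma_i^S$ as the maximum over $\tau$ of $\sum_\sigma\mu(\sigma)\rho(\sigma,\tau)/\mu(\tau)$, summed over the transitions that address $i$ and introduce a set covering $S$. Their condition is
\begin{equation}\label{eq:AIS}
\sum_S\gamma_i^S\psi^S<\psi_i\qquad\text{for all }i\enspace.
\end{equation}
This is the case of Theorem~\ref{thm:pts} in which the whole chain is treated as one mode and $K(\sigma,\tau)=\mu(\sigma)\rho(\sigma,\tau)/\mu(\tau)$, so that $\Pot(\sigma)=0$. Thus Theorem~\ref{thm:pts} contains both \eqref{eq:AIV} and \eqref{eq:AIS}. (Under \eqref{eq:AIS}, the tail bound of~\cite{AIS} is sharper than that of Remark~\ref{rem:tail}. Kolmogorov~\cite{kolmogorov} combined \eqref{eq:AIS} with the cluster expansion, and we do not claim to contain that refinement.)

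The containment is strict, and the reason is that \eqref{eq:pts} averages logarithms over the modes. Take $m=2r+1$ disjoint blocks of $k$ bits, let flaw $i$ be that block $i$ is all zero, and let $p=1/2$. The controller resamples the addressed block. The noise, with equal probability, does nothing or flips every bit outside that block. Then $A_i=k/2$ and $\bar d=r+1$, so Theorem~\ref{thm:degree} applies whenever $\e(r+1)\le2^{k/2}$. Condition \eqref{eq:AIV} fails once $m\ge k$.

Condition \eqref{eq:AIS} fails for this system for \emph{every} $\mu$ and $\psi$ once $r\ge7$. Indeed, no flaw $j\ge2$ is primary, so the self-loops give $\gamma_j^\emptyset\ge1/4$, which forces $\psi_j>1/4$. Let $\sigma$ have block $1$ and $r$ other blocks all zero, and the remaining blocks all one. The flip exchanges $\sigma$ with a state $\tau$ of the same form, and we may assume $\mu(\sigma)\ge\mu(\tau)$. The arc $\sigma\to\tau$ introduces $\{1\}\cup J$ with $|J|=r$. Hence $\sum_S\gamma_1^S\psi^S\ge\frac14\psi_1\prod_{j\in J}(1+\psi_j)\ge\frac14(5/4)^r\psi_1>\psi_1$.

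\subsection{Techniques}

Reconstructing a trajectory backwards is Moser's idea~\cite{moser}, and its use with Shannon entropy and noise is from~\cite{AIV}. The recursion in Lemma~\ref{lem:count} is a one-step form of the counting of break sequences in~\cite{AI,AIS}. Circulations are the stationary occupation measures of Markov decision theory~\cite{puterman}. Our slow systems are assembled from Duda's asymmetric numeral systems~\cite{duda}, used as in bits-back coding~\cite{TBB}. Trees are the extremal examples in Theorem~\ref{thm:degree}, as they are in~\cite{shearer}. The new ingredients are the formula \eqref{eq:margin}, the folding of an arbitrary trajectory into at most $m$ closed walks, and the conversion of an optimal circulation into a system.

\section{Termination via Backward Coding}\label{sec:coding}

Fix a weighting, a flawed initial state $\sigma_1$, and a horizon $n\ge1$. Let $N=\min\{T,n\}$ and let
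\[
\Sigma=(\sigma_1,a_1,\sigma_2,\dots,a_N,\sigma_{N+1})
\]
be the \emph{trajectory}, including the modes. It has finitely many possible values. For $t\le N$ put $w_t=\pi(\sigma_t)$. Note that the event $\{t\le N\}$ is decided before $a_t$ is drawn. Both of our upper bounds come from the following inequality.

\begin{lemma}\label{lem:gibbs}
Let $Y$ be a positive function of the trajectory such that the numbers
\[
W(\Sigma)=Y(\Sigma)\,\mu(\sigma_{N+1})\prod_{t\le N}K_{a_t}(\sigma_t,\sigma_{t+1})
\]
sum to at most $1$ over the possible values of $\Sigma$. Then
\[
\ex\Big[\log Y(\Sigma)+\sum_{t\le N}\big(\Pot(\sigma_t)+h(p)\big)\Big]\le\log\frac1{\mu(\sigma_1)}\enspace.
\]
\end{lemma}

\begin{proof}
A trajectory has probability $\Pr[\Sigma]=\prod_{t\le N}p_{a_t}\rho_{a_t}(\sigma_t,\sigma_{t+1})$. By Jensen's inequality, $\ex\log(W(\Sigma)/\Pr[\Sigma])\le0$. By telescoping,
\[
\log\frac{W(\Sigma)}{\Pr[\Sigma]}=\log\mu(\sigma_1)+\log Y(\Sigma)+\sum_{t\le N}\log\frac{\mu(\sigma_{t+1})K_{a_t}(\sigma_t,\sigma_{t+1})}{p_{a_t}\,\mu(\sigma_t)\rho_{a_t}(\sigma_t,\sigma_{t+1})}\enspace.
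\]
Given any history up to $\sigma_t$ for which $t\le N$, the $t$-th summand has mean $\Pot(\sigma_t)+h(p)$.
\end{proof}

\section{Phases}

The sets $U(\sigma_t)$ do not form a circulation, because a trajectory does not end where it started. We repair this by cutting it into at most $m$ pieces and closing each one up.

For $t\le N$ let $k_t=\max_{s\le t}w_s$. \emph{Phase} $k$ is the interval, possibly empty, of times $t$ with $k_t=k$. During phase $k$ we ignore all flaws beyond $k$ and pretend that $k$ is always present. That is, we let
\begin{equation}\label{eq:UV}
U_t=\big(U(\sigma_t)\cap[k_t]\big)\cup\{k_t\},\qquad
V_t=\begin{cases}\big(U(\sigma_{t+1})\cap[k_t]\big)\cup\{k_t\}&\text{if }t<N,\\ \{k_N\}&\text{if }t=N.\end{cases}
\end{equation}

\begin{lemma}\label{lem:phases}
We have $\min U_t=w_t$ for all $t\le N$, and the following is the law of a circulation:
\[
\nu(U,a,V)=\frac{\ex\,|\{t\le N:(U_t,a_t,V_t)=(U,a,V)\}|}{\ex N}\enspace.
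\]
\end{lemma}

\begin{proof}
Since $w_t\le k_t$, we have $\min U_t=w_t$. Causality gives $V_t\subseteq U_t\cup\Gamma_{a_t}(w_t)$, so $\nu$ is supported on moves. Both $U_t$ and the event $\{t\le N\}$ are decided before $a_t$ is drawn, so under $\nu$ the mode has the right law and is independent of $U$.

Consider a nonempty phase $k$. At its first time $t$ we have $w_t=k$, so $U_t=\{k\}$. At its last time $t$ either $t=N$ or $w_{t+1}>k$, so $V_t=\{k\}$. At each of its times but the last, $V_t=U_{t+1}$. Therefore, in every trajectory, the sequences $(U_t)$ and $(V_t)$ are rearrangements of each other. It follows that $U$ and $V$ have the same law under $\nu$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Positive margin}

Use the plain weighting. Let $\nu$ be as in Lemma~\ref{lem:phases} and let $Q(\cdot\mid V)$ be the conditional law of $(w,a)$ given $V$ under $\nu$. Put $z=2^{-\Lambda/2}$ and
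\[
Y(\Sigma)=(1-z)^mz^N\prod_{t\le N}\frac{Q(w_t,a_t\mid V_t)}{c_{a_t}(w_t)}\enspace.
\]
This is positive on every possible trajectory, by the definition of $\nu$. To verify the hypothesis of Lemma~\ref{lem:gibbs}, consider the following random experiment, which aborts if an instruction is undefined.
\begin{enumerate}
\item Choose the lengths of the $m$ phases independently, each equal to $\ell\ge0$ with probability $(1-z)z^\ell$. They determine $N$ and $k_1,\dots,k_N$.
\item Choose $\sigma_{N+1}$ uniformly from $\Omega$.
\item For $t=N,\dots,1$, compute $V_t$ from \eqref{eq:UV} and draw $(w_t,a_t)$ from $Q(\cdot\mid V_t)$. Then choose $\sigma_t$ by giving probability $1/c_{a_t}(w_t)$ to each state $\sigma$ that has $\pi(\sigma)=w_t$ and an arc to $\sigma_{t+1}$ in $D_{a_t}$. Abort with the remaining probability.
\end{enumerate}
The last choice is legitimate by the congestion requirement. The experiment produces each possible trajectory with probability at least $W(\Sigma)$, so these numbers sum to at most $1$.

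By the potential requirement, the definition of $\nu$, and Lemma~\ref{lem:phases},
\begin{align*}
&\ex\sum_{t\le N}\Big(\Pot(\sigma_t)-\log c_{a_t}(w_t)+h(p)+\log Q(w_t,a_t\mid V_t)\Big)\\
&\qquad\ge\ \ex N\cdot\big(\ex_\nu A_w+h(p)-H_\nu[w,a\mid V]\big)\ \ge\ \Lambda\,\ex N\enspace.
\end{align*}
Lemma~\ref{lem:gibbs} now gives $\frac\Lambda2\,\ex N\le\log|\Omega|+m\log\frac1{1-z}$. Finally, $\frac1{1-z}=1+\frac1{2^{\Lambda/2}-1}\le1+\frac2{\Lambda\ln2}\le1+\frac3\Lambda$. Letting $n\to\infty$ proves (a).

\subsection{Two lemmas for the converse}

Now let $\nu$ be the law of a circulation attaining the minimum in \eqref{eq:margin}. Write $\nu(U)$ for the common law of its two sets, $\mathcal U$ for the support of that law, and $\nu(i,a,V)$ for the law of $(w,a,V)$. The first lemma will let us control the drift of our systems without knowing how their next set of flaws is distributed.

\begin{lemma}\label{lem:lagrange}
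There are reals $\phi(U)$ and $y(U,a)$, for $U\in\mathcal U$, such that $\sum_ap_ay(U,a)=0$ and every move $(U,a,V)$ in the support of $\nu$ satisfies, with $i=\min U$,
\[
A_i+\log\frac{\nu(i,a,V)}{p_a\nu(U)}+\phi(V)-\phi(U)=\Lambda+y(U,a)\enspace.
\]
\end{lemma}

\begin{proof}
Let $x$ be a positive vector indexed by the support of $\nu$. Put $x(i,a,V)=\sum_{U:\min U=i}x(U,a,V)$ and $x_{\mathrm{in}}(V)=\sum_{U,a}x(U,a,V)$. Then $x$ is the law of a circulation if and only if its entries sum to $1$ and
\[
\sum_Vx(U,a,V)=p_a\,x_{\mathrm{in}}(U)\qquad\text{for all }U\in\mathcal U\text{ and all }a\enspace.
\]
In that case the objective in \eqref{eq:margin} equals
\[
F(x)=\sum_{i,a,V}x(i,a,V)\Big(A_i+\log\frac{x(i,a,V)}{p_a\,x_{\mathrm{in}}(V)}\Big)\enspace.
\]
The function $F$ is smooth on positive vectors, and $\nu$ is a positive vector that minimizes it subject to these affine constraints. Hence there are Lagrange multipliers $\kappa$ and $\eta(U,a)$ such that, on the support of $\nu$,
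\[
A_i+\log\frac{\nu(i,a,V)}{p_a\nu(V)}=\frac{\partial F}{\partial x(U,a,V)}(\nu)=\kappa+\eta(U,a)-\bar\eta(V)\enspace,
\]
where $\bar\eta(V)=\sum_ap_a\eta(V,a)$. Averaging over $\nu$ gives $\kappa=\Lambda$. Take $y(U,a)=\eta(U,a)-\bar\eta(U)$ and $\phi(U)=\bar\eta(U)-\log\nu(U)$.
\end{proof}

The second lemma stores a symbol in an integer, reversibly and at the ideal cost~\cite{duda}. Let $\mathbb N=\{1,2,\dots\}$.

\begin{lemma}\label{lem:ans}
For every probability distribution $\lambda$ with finite support $\mathcal X$ there is a bijection $\enc_\lambda:\mathcal X\times\mathbb N\to\mathbb N$ with $u/\lambda(x)-|\mathcal X|\le\enc_\lambda(x,u)\le u/\lambda(x)$.
\end{lemma}

\begin{proof}
List the pairs $(x,u)$ in nondecreasing order of the key $u/\lambda(x)$, and let $\enc_\lambda$ be the position in the list. For $s>0$, there are $\sum_x\lfloor s\lambda(x)\rfloor\le s$ pairs with key at most $s$, and $\sum_x(\lceil s\lambda(x)\rceil-1)\ge s-|\mathcal X|$ pairs with key less than $s$.
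\end{proof}

\subsection{Slow systems}

All constants in this subsection depend only on the profile. For each flaw $i$ fix a finitely supported distribution $\lambda_i$ with entropy $\Pot_i$. A state will be a triple $(U,u,b)\in\mathcal U\times\mathbb N\times\{0,1\}$. With $i=\min U$, a step in mode $a$ leads to the state $(V,u',b')$ computed as follows.
\begin{enumerate}
\item Let $u_1=\lceil u/c_a(i)\rceil$.
\item Draw $r$ from $\lambda_i$ and let $u_2=\enc_{\lambda_i}(r,u_1)$.
\item Let $(V,u_3)=\enc^{-1}_{\nu(\cdot\mid U,a)}(u_2)$, where $\nu(\cdot\mid U,a)$ is the conditional law of the second set of the circulation.
\item Let $u'=\enc_{\nu(\cdot\mid i,a,V)}(U,u_3)$, where $\nu(\cdot\mid i,a,V)$ is the conditional law of its first set.
\item Let $b'=b$ if $a=\pr$, and $b'=1-b$ if $a=\ns$.
\end{enumerate}
After instruction 3 the move $(U,a,V)$ is in the support of $\nu$, so instruction 4 is well defined. By Lemma~\ref{lem:ans},
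\begin{equation}\label{eq:beta}
u'=\beta u+O(1),\quad\text{where}\quad\beta=\frac{\nu(V\mid U,a)}{c_a(i)\lambda_i(r)\,\nu(U\mid i,a,V)}=\frac{\nu(i,a,V)}{c_a(i)\lambda_i(r)\,p_a\nu(U)}\enspace.
\end{equation}
In particular, $u'\le Cu$ for a constant $C\ge2$.

Let $L$ be a large even integer and let $\Omega$ consist of the triples with $u\le C2^L$, so that $|\Omega|=\Theta(2^L)$. If $u\le2^L$, then the set of flaws present in $(U,u,b)$ is $U$ and the transitions are as above. All other states are flawless and have self-loops.

This system obeys the profile. Causality holds because $(U,a,V)$ is a move. Given $i$, $a$ and the new state, instructions 5, 4, 3 and 2 can be undone in turn, which recovers $b$, $U$, $r$ and $u_1$. At most $c_a(i)$ values of $u$ give the same $u_1$, so the congestion requirement holds. Since $r$ is recovered, the new state has entropy exactly $\Pot_i$ in each mode. Moreover, the bit $b$ makes the supports of the two modes disjoint, which gives the equality claimed in Remark~\ref{rem:param}.

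Define the \emph{height} of a state to be $X=\log u+\phi(U)$. By \eqref{eq:beta} and $u'\ge1$, a step from a flawed state changes the height by $\xi+O(1/u)$, where $\xi=\log\beta+\phi(V)-\phi(U)$. By Lemma~\ref{lem:lagrange},
\[
\xi=\Lambda+y(U,a)+\log\frac1{c_a(i)\lambda_i(r)}-A_i\enspace.
\]
The set $V$ has disappeared from this expression. Thus $\xi$ takes finitely many values, its law given the past depends only on $U$, and its mean given the past is exactly $\Lambda$. Let $X_t$ be the height after $t$ steps.

\paragraph{Proof of (c).}
Start with $u=1$. As $\Lambda<0$, there is $\theta>0$ with $\ex[2^{\theta\xi}\mid U]<1$ for all $U\in\mathcal U$. So a step does not increase $2^{\theta X}$ in expectation when $u$ exceeds a suitable constant, and increases it by $O(1)$ otherwise. Hence $\ex\,2^{\theta X_{\min\{t,T\}}}=O(t+1)$. Flawless states have height at least $L-O(1)$, so $\Pr[T\le t]=O((t+1)2^{-\theta L})$. For $t=\lfloor|\Omega|^{\theta/2}\rfloor$ this tends to $0$ as $L\to\infty$.

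\paragraph{Proof of (b).}
Start with $u=2^{L/2}$ and let $T'$ be the first time $t$ with $|X_t-X_0|\ge L/4$. For large $L$ we have $T'\le T$. Before time $T'$ we have $u\ge2^{L/4-O(1)}$, so the errors $O(1/u)$ of the first $\min\{T',\epsilon L^2\}$ steps sum to $o(1)$. As $\Lambda=0$, the partial sums of the $\xi$'s, stopped at $T'$, form a martingale with bounded increments. Kolmogorov's maximal inequality gives $\Pr[T'\le\epsilon L^2]=O(\epsilon)$, which is at most $1/2$ for small $\epsilon$. Since $\log|\Omega|=L+O(1)$, the proof is complete. \qed

\section{Proof of Theorems~\ref{thm:pts} and~\ref{thm:local}}

We return to the notation of Section~\ref{sec:coding}. Let $\Psi=\prod_j(1+\psi_j)$ and $Z_a(i)=\sum_Sc_a^S(i)\psi^S$. If flaw $i$ is addressed at some state, then $Z_a(i)>0$, since every set covers itself. Give a step from a flawed state $\sigma$ to $\tau$ in mode $a$ the weight $p_a\psi_iK_a(\sigma,\tau)/Z_a(i)$, where $i=\pi(\sigma)$. The weight of a path is the product of the weights of its steps. Let $g_t(\tau)$ be the total weight of the $t$-step paths, with modes, from $\sigma_1$ to $\tau$ whose first $t$ states are flawed. With $\max\emptyset=0$, let
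\[
M_t(R)=\max\{g_t(\tau):U(\tau)\text{ covers }R\}\qquad\text{and}\qquad\Phi_t=\sum_{R\subseteq[m]}\psi^RM_t(R)\enspace.
\]

\begin{lemma}\label{lem:count}
$\Phi_n+\sum_{t=0}^{n-1}M_t(\emptyset)\le\Psi$.
\end{lemma}

\begin{proof}
Since $g_0\le1$, we have $\Phi_0\le\Psi$. It suffices to prove that $\Phi_{t+1}\le\Phi_t-M_t(\emptyset)$.

Fix $X\subseteq[m]$ and a state $\tau$ such that $U(\tau)$ covers $X$. For an arc $\sigma\to\tau$ out of a flawed state, put $i=\pi(\sigma)$, $I=I(\sigma,\tau)$, and
\[
S=X\cap I,\qquad R=(X\setminus I)\cup\{i\}\enspace.
\]
As $X\setminus I\subseteq U(\sigma)\setminus\{i\}$, we have $R\subseteq U(\sigma)$ and $\min R=i$, and $X$ is the disjoint union of $S$ and $R\setminus\{i\}$. The set $I$ covers $S$, because $I\cap P\subseteq U(\tau)\cap P\subseteq X$. The set $U(\sigma)$ covers $R$, because any $j\in U(\sigma)\cap P$ other than $i$ lies in $U(\tau)\cap P\subseteq X$ and not in $I$. Grouping the arcs into $\tau$ by $(R,S)$ and maximizing over $\tau$, we get
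\[
M_{t+1}(X)\le\sum_{(R,S)}M_t(R)\sum_a\frac{p_a\psi_i\,c_a^S(i)}{Z_a(i)}\enspace.
\]
The outer sum is over the pairs for which $R\ne\emptyset$, the flaw $i=\min R$ is addressed at some state, and $X$ is the disjoint union of $S$ and $R\setminus\{i\}$. Multiply by $\psi^X=\psi^R\psi^S/\psi_i$ and sum over $X$. Each pair occurs for at most one $X$, and $\sum_ap_a\sum_Sc_a^S(i)\psi^S/Z_a(i)=1$. Therefore $\Phi_{t+1}\le\sum_{R\neq\emptyset}\psi^RM_t(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pts}]
We apply Lemma~\ref{lem:gibbs} with
\[
Y(\Sigma)=\frac{\psi^{U(\sigma_{N+1})}}{\Psi}\prod_{t\le N}\frac{p_{a_t}\psi_{w_t}}{Z_{a_t}(w_t)}\enspace.
\]
Trajectories with $N=t<n$ end at flawless states, so their values of $W$ sum to at most $M_t(\emptyset)/\Psi$. Those with $N=n$ contribute at most $\sum_\tau\mu(\tau)\psi^{U(\tau)}g_n(\tau)/\Psi\le\Phi_n/\Psi$. By Lemma~\ref{lem:count} the total is at most $1$.

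Given a history up to $\sigma_t$ for which $t\le N$, the logarithm of the $t$-th factor of $Y$ has mean $-h(p)+\log\psi_{w_t}-\sum_ap_a\log Z_a(w_t)$. So Lemma~\ref{lem:gibbs} and \eqref{eq:pts} give
\[
\delta\,\ex N\le\log\frac\Psi{\mu(\sigma_1)}-\ex\log\psi^{U(\sigma_{N+1})}\le\log\frac\Psi{\mu(\sigma_1)}+\Pr[T>n]\sum_j|\log\psi_j|\enspace.
\]
The right side is bounded in $n$, so $\ex T<\infty$. Hence its last term vanishes as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take the plain weighting and $P=\emptyset$. Then $c_a^S(i)\le c_a(i)$, and $c_a^S(i)=0$ unless $S\subseteq\Gamma_a(i)$. Thus $Z_a(i)\le c_a(i)\prod_{j\in\Gamma_a(i)}(1+\psi_j)$, and \eqref{eq:local} implies \eqref{eq:pts}.

If \eqref{eq:simple} holds, take $\psi_j=\e\,2^{\delta-A_j}$. Then $A_i+\log\psi_i=\delta+\log\e$ and $\sum_ap_a\sum_{j\in\Gamma_a(i)}\psi_j\le1$. In particular $\psi_i\le1$, and \eqref{eq:local} follows from $\log(1+x)\le x\log\e$.
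\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:AIV}]
We may delete any flaw that is never addressed, as this changes neither $T$ nor the validity of \eqref{eq:AIV}. Let $\log\psi_j=2+h(p)-\Mix_j+b_j+q_j$. Then \eqref{eq:AIV} says that $\sum_{j\in\Gamma_\pr(i)}\psi_j<1$ for all $i$, so every $\psi_j<1$. By Remark~\ref{rem:param}, $A_i\ge\Mix_i-h(p)-b_i-pb_\ns$. Using $\Delta_i\ge1$,
\[
A_i+\log\psi_i\ge2+q_i-pb_\ns\ge2+p\big(\tfrac52\Delta_i-2\big)\ge2+p\big(\Delta_i-\tfrac12\big)\enspace.
\]
The two sums in \eqref{eq:local} are at most $\log\e$ and $\Delta_i$, respectively. So the left side of \eqref{eq:local} is at least $2-p/2-(1-p)\log\e\ge2-\log\e>1/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:degree}}

For (a), take $\psi_j=1/(\bar d-1)$ in Theorem~\ref{thm:local}, and note that $\log\psi_j-\bar d\log(1+\psi_j)=-A^*$.

For (b), let the flaws be the vertices of a complete $(\max\{d,\Delta\}-1)$-ary tree with levels $0,\dots,\ell$, numbered so that children have priority over their parents. For a leaf $i$ let $\Gamma_a(i)=\{i\}$. For any other vertex, let $\Gamma_\pr(i)$ consist of $i$ and its first $d-1$ children, and let $\Gamma_\ns(i)$ consist of $i$ and its first $\Delta-1$ children. Choose any potentials and congestions with $A_i=A$.

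Put $x=1/\bar d$ and consider the following Markov chain on the sets that contain the root. From $U$, with $w=\min U$, draw a mode $a$ and move to $V=(U\setminus\{w\})\cup S$. Here $S$ contains each element of $\Gamma_a(w)$ independently with probability $x$, except that it always contains $w$ when $w$ is the root. One step from any stationary distribution is a circulation.

No child of $w$ lies in $U$. Hence $S=V\cap\Gamma_a(w)$ and $U=(V\setminus\Gamma_a(w))\cup\{w\}$ are determined by $(w,a,V)$. Since $H[U]=H[V]$, it follows that
\[
H[w,a\mid V]=H[U,a,V]-H[V]=h(p)+H[V\mid U,a]\ge h(p)+\bar d\,h(x)\sum_{k=1}^{\ell-1}\alpha_k\enspace,
\]
where $\alpha_k$ is the probability that $w$ is on level $k$. For $1\le k\le\ell$, the expected number of vertices of level $k$ is the same in $U$ and in $V$. This gives $\alpha_k(1-x)=\alpha_{k-1}(\bar d-1)x$, that is, $\alpha_k=\alpha_{k-1}$. So every $\alpha_k$ equals $1/(\ell+1)$, and $\Lambda\le A-\frac{\ell-1}{\ell+1}A^*$. This is negative for large $\ell$. \qed

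\section{Proof of Proposition~\ref{prop:shearer}}

Write $\Gamma=\Gamma_\pr$. Call a word $w_1\cdots w_t$ over $[m]$ \emph{normal} if, whenever $s<s'$ and $w_{s'}<w_s$, we have $w_{s'}\in\Gamma(w_r)$ for some $s\le r<s'$. Let $G_t$ be the sum of $\chi_{w_1}\cdots\chi_{w_t}$ over normal words of length $t$. Regard two words as equivalent if they differ by swaps of consecutive letters that are nonadjacent in the graph. The normal words are exactly the lexicographically least members of the equivalence classes~\cite{AK}, and the generating function of the classes is $1/q$~\cite{CF}. Thus $\sum_tG_tz^t=1/q(z)$. By Pringsheim's theorem, the radius of convergence of this series is the smallest positive root of $q$. It remains to show that $G_t^{1/t}\to2^{-\Lambda}$.

Extend an optimal circulation to a stationary Markov chain $U_1,U_2,\dots$, and let $w_s=\min U_s$. The word $w_1\cdots w_t$ is normal, since a flaw $j<w_s$ is absent from $U_s$ and can enter only through some $\Gamma(w_r)$. By the chain rule and the Markov property,
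\[
H[w_1,\dots,w_t]\ge\sum_{s\le t}H[w_s\mid U_{s+1},\dots,U_{t+1}]=t\,H[w\mid V]\enspace.
\]
Jensen's inequality now gives $\log G_t\ge H[w_1,\dots,w_t]-t\,\ex A_w\ge-t\Lambda$.

For the other direction, define a matrix $B$ on nonempty sets by $B(U,V)=\chi_i$ if $i=\min U$ and $U=\{i\}\cup(V\setminus\Gamma(i))$, and $B(U,V)=0$ otherwise. Given a normal word, let $U_t=\{w_t\}$ and $U_s=\{w_s\}\cup(U_{s+1}\setminus\Gamma(w_s))$ for $s<t$. Normality gives $\min U_s=w_s$. So $G_t$ is at most $\max_i\chi_i$ times the sum of the entries of $B^{t-1}$, and $\limsup G_t^{1/t}$ is at most the spectral radius $\varrho$ of $B$.

Take an irreducible diagonal block of $B$ with spectral radius $\varrho$, and its positive right eigenvector $v$. The stationary chain on this block with transition probabilities $B(U,V)v(V)/(\varrho\,v(U))$ gives a circulation with $H[V\mid U]=\ex A_w+\log\varrho$. As $(w,V)$ determines $U$, we have $H[w\mid V]=H[U\mid V]=H[V\mid U]$. Hence $\Lambda\le-\log\varrho$, that is, $\varrho\le2^{-\Lambda}$. \qed

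\end{document}
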